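# Quartic permutation rational functions via a plane cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the classification, due to Ding–Zieve and Hou, of the degree-four rational functions that permute $\mathbb P^1(\mathbb F_q)$. It covers every $q$ and derives the sporadic examples. The only deep input is the Hasse–Weil bound for a smooth plane cubic.

## 1. Introduction

Two functions $f,g\in\mathbb F_q(X)$ are *equivalent* if $f=\mu\circ g\circ\nu$ for some $\mu,\nu\in\mathbb F_q(X)$ of degree one. The function $f$ is *exceptional* if it permutes $\mathbb P^1(\mathbb F_{q^\ell})$ for infinitely many $\ell$. We prove the following theorem, which is [DZ, Theorem 1.4].

**Theorem.** *A degree-four $f\in\mathbb F_q(X)$ permutes $\mathbb P^1(\mathbb F_q)$ if and only if one of the following holds.*

1. *$q$ is odd and $f$ is equivalent to*
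$$\frac{X^4-2\alpha X^2-8\beta X+\alpha^2}{X^3+\alpha X+\beta},$$
*where $X^3+\alpha X+\beta\in\mathbb F_q[X]$ is irreducible.*
2. *$q$ is even and $f$ is equivalent to $X^4+\alpha X^2+\beta X$, where $X^3+\alpha X+\beta\in\mathbb F_q[X]$ has no root in $\mathbb F_q^*$.*
3. *$q\le 8$ and $f$ is equivalent to a function in the table below.*

*Moreover, $f$ is exceptional if and only if (1) or (2) holds.*

| $q$ | Functions | Condition |
|---|---|---|
| 2 | $X^4+X^3+X,\quad \dfrac{X^4+X^3+X}{X^2+X+1}$ | |
| 3 | $X^4-X^2+X,\quad \dfrac{X^4+X+1}{X^2+1},\quad \dfrac{X^4+X^3+1}{X^2+1}$ | |
| 4 | $\dfrac{X^4+\omega X}{X^3+\omega^2},\quad \dfrac{X^4+X^2+X}{X^3+\omega},\quad \dfrac{X^4+\omega X^2+X}{X^3+X+1}$ | $\omega^2+\omega=1$ |
| 5 | $\dfrac{X^4+X+1}{X^2+2},\quad \dfrac{X^4+X^3+1}{X^2+2}$ | |
| 7 | $X^4+3X$ | |
| 8 | $\dfrac{X^4+\alpha X^3+X}{X^2+X+1}$ | $\alpha^3+\alpha=1$ |

### Previous work

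The polynomial case is due to Dickson [D]. I know of two proofs of the general classification, and both rely on computer searches.

- **Ding and Zieve** [DZ] use a bound of Guralnick, Tucker and Zieve [GTZ] to show that a quartic permutation is exceptional when $q>81$. They classify the exceptional functions using monodromy groups, finite subgroups of $\mathrm{PGL}_2$ and Galois descent. They treat $q\le81$ by computer.
- **Hou** [H1, H2] independently obtained a classification with a longer list of normal forms. He treats quadratic denominators by power sums. For cubic denominators he uses elimination and the Hasse–Weil bound on the curve $(f(X)-f(Y))/(X-Y)=0$, whose genus can be as large as $4$. His computer searches extend to $q=109$.

More recently, Fan [F] classified the indecomposable functions whose Galois closure has genus zero. This class contains the separable functions in (1) and (2), but no non-exceptional permutation.

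### What is new

Written in terms of $X+Y$ and $XY$, the curve above becomes a plane cubic. Hou [H2] uses this cubic to study factorizations. Our main observation is that, when $f$ is a permutation, its rational points can be counted exactly: they all come from rational critical points of $f$ (Lemma 1). This divides the proof into two parts.

- If $f$ has no rational critical point, the cubic has no rational point. It is then a union of three lines, **however small $q$ is**, and family (1) follows by inspecting its equation.
- If $f$ has a rational critical point, we move it to infinity. The denominator then has degree at most two, and short hand calculations give (2) and the table.

The proof needs no computer search, monodromy group, exceptionality criterion or elimination. The use of power sums in Section 5 is taken from [H1]. The cases treated there by higher power sums or by computer are settled here directly.

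## 2. The cubic of pairs

Throughout, "rational" means defined over $\mathbb F_q$, and a "permutation" is a degree-four function permuting $\mathbb P^1(\mathbb F_q)$. Fibres are taken in $\mathbb P^1(\overline{\mathbb F}_q)$ and counted with multiplicity. A point is *critical* if its multiplicity in its fibre exceeds one.

Write $f=A/B$ with coprime binary quartic forms $A,B$ over $\mathbb F_q$. There is a nonzero cubic form $\Phi\in\mathbb F_q[s_0,s_1,s_2]$ such that
$$
\frac{A(X,X')B(Y,Y')-B(X,X')A(Y,Y')}{XY'-X'Y}=\Phi(X'Y',\,XY'+X'Y,\,XY),
\tag{2.1}
$$
because the left side is a symmetric form of bidegree $(3,3)$.

Identify $(s_0:s_1:s_2)\in\mathbb P^2$ with the unordered pair $\{P,Q\}$ of zeros of $s_0X^2-s_1XX'+s_2X'^2$, allowing $P=Q$. The rational points of $\mathbb P^2$ are then the Frobenius-stable pairs.

For fixed $Q=(Y:Y')$, the numerator in (2.1) cuts out the fibre through $Q$, and the division removes one copy of $Q$. Hence **$\Phi$ vanishes at $\{P,Q\}$ exactly when this pair is contained, as a multiset, in a fibre of $f$.**

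Let $N$ be the number of zeros of $\Phi$ in $\mathbb P^2(\mathbb F_q)$. Let $n_e$ be the number of points of $\mathbb P^1(\mathbb F_q)$ at which $f$ has multiplicity $e$.

**Lemma 1.** *If $f$ is a permutation, then $n_3=0$ and*
$$N=2n_2+n_4.$$
*In particular, $N$ is at most twice the number of rational critical points.*

*Proof.* A fibre containing a Frobenius-stable pair lies over a rational point. Each fibre over a rational point contains exactly one rational point $P$, and Frobenius permutes its other points without fixing any. Such a fibre is therefore one of the following:

- $P$ and a Frobenius orbit of size three;
- $P$ twice and a Frobenius orbit of size two;
- $P$ four times.

These contain $0$, $2$ and $1$ stable pairs, respectively. ∎

The Hasse–Weil bound [S, Theorem 5.2.3] says that a smooth plane cubic over $\mathbb F_q$ has at least $q+1-2\sqrt q$ rational points. We use its standard extension to all cubics.

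**Lemma 2.** *Let a nonzero ternary cubic form over $\mathbb F_q$ have $N$ zeros in $\mathbb P^2(\mathbb F_q)$. Then either $N\ge(\sqrt q-1)^2$, or $N\le1$ and the form is a product of three linear forms over $\overline{\mathbb F}_q$.*

*Proof.* The smooth case is the Hasse–Weil bound. An absolutely irreducible singular cubic has a unique singular point, which is a rational double point. At least $q-1$ rational lines through it are not tangent there, and each meets the cubic in one further rational point. So $N\ge q$.

A reducible cubic contains a line. If it contains a rational line, then $N\ge q+1$. Otherwise it contains at least two lines, so it consists of three, and Frobenius permutes them cyclically. A rational point must lie on all three, so $N\le1$. ∎

## 3. No rational critical point

Let $b=X^3+\alpha X+\beta\in\mathbb F_q[X]$ be irreducible, with roots $r_1,r_2,r_3$. Consider a function in $\mathbb F_q(X)$ of the form
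$$
f=X+\sum_{i=1}^3\frac{\gamma_i\,b'(r_i)}{X-r_i},\qquad \gamma_i\ne0.
\tag{3.1}
$$
When all $\gamma_i=1$, comparing residues and polynomial parts gives
$$
f=\frac{b'^2}{b}-8X=\frac{X^4-2\alpha X^2-8\beta X+\alpha^2}{X^3+\alpha X+\beta}.
\tag{3.2}
$$

On $\mathbb P^2$ we use the coordinates
$$z_i=\frac{s_0r_i^2-s_1r_i+s_2}{b'(r_i)}\qquad(i=1,2,3).$$
By Lagrange interpolation these linear forms are independent, and
$$z_1+z_2+z_3=s_0.$$
At $(s_0,s_1,s_2)=(1,X+Y,XY)$ we have $z_i=(X-r_i)(Y-r_i)/b'(r_i)$, so
$$\frac{f(X)-f(Y)}{X-Y}=1-\sum_i\frac{\gamma_i}{z_i}.$$
Thus, after rescaling $\Phi$ by a nonzero constant,
$$
\Phi=z_1z_2z_3-s_0(\gamma_1z_2z_3+\gamma_2z_1z_3+\gamma_3z_1z_2).
\tag{3.3}
$$
Since $z_1+z_2+z_3=s_0$, we also have
$$
\prod_i(z_i-s_0)=z_1z_2z_3-s_0(z_2z_3+z_1z_3+z_1z_2).
\tag{3.4}
$$
In other coordinates, this factorization appears in both [DZ] and [H2].

**Proposition 3.** *Every function in (1) is a permutation. Every permutation with no rational critical point satisfies (1).*

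*Proof.* Let $q$ be odd and let $f$ be the function (3.2). Its only rational pole is $\infty$. Suppose $f(x)=f(y)$ for distinct $x,y\in\mathbb F_q$. By (3.3) and (3.4), some $z_i$ equals $1$ at $(1,x+y,xy)$. The three values $z_i$ are conjugate over $\mathbb F_q$, so all equal $1$. Their sum is $1$, so $3=1$, a contradiction. Hence $f$ is a permutation.

Now let $f$ be a permutation with no rational critical point. Move its rational pole to $\infty$. Its other three poles are then conjugate, so its denominator is an irreducible cubic $b$.

We may assume that $b$ has no $X^2$ term. Outside characteristic $3$, a translation achieves this. In characteristic $3$, choose the denominator $B$ at the outset to be a nonzero $\mathbb F_q$-linear combination of the original $A$ and $B$ with no $X^2X'^2$ term. The quartic forms without this term are the span of the products $L^3M$ with $L,M$ linear. The property therefore survives moving the rational pole to $\infty$.

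After scaling $f$ and adding a constant, it has the form (3.1). Lemma 1 gives $N=0$, so by Lemma 2 the form (3.3) is a product of linear forms. Since $\Phi\equiv z_1z_2z_3\pmod{s_0}$, unique factorization lets us write
$$\Phi=\prod_i(z_i-m_is_0).$$
No $m_i$ is zero, because $\gamma_i\ne0$ implies $z_i\nmid\Phi$. Evaluating at $(z_1,z_2,z_3)=(1,0,0)$ gives $(1-m_1)m_2m_3=0$. So $m_1=1$, and likewise $m_2=m_3=1$.

Comparing (3.3) with (3.4) now gives $\gamma_i=1$ for all $i$, so $f$ is the function (3.2). If $q$ were even, its numerator would be $(X+\sqrt\alpha)^4$, giving a rational critical point. So $q$ is odd. ∎

## 4. A rational point of multiplicity four

From now on, an unlabelled sum runs over $x\in\mathbb F_q$. Recall that $\sigma_j:=\sum x^j$ equals $-1$ if $j$ is a positive multiple of $q-1$, and equals $0$ for all other $j\ge0$. Thus, if $f$ permutes $\mathbb F_q$, then
$$
\sum f(x)^k=0\qquad(1\le k\le q-2).
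\tag{4.1}
$$

**Proposition 4.** *A permutation with $n_4>0$ satisfies (2) or is equivalent to one of the three polynomials in the table. These three polynomials are permutations.*

*Proof.* Move a rational point of multiplicity four and its image to $\infty$. We may then assume
$$f=X^4+cX^3+\alpha X^2+\beta X,$$
with $c=0$ if $q$ is odd. The cubic contains the pair $\{\infty,\infty\}$, and its affine equation is
$$(2s_1+c)\,s_2=s_1^3+cs_1^2+\alpha s_1+\beta.$$

Let $q$ be even. If $c=0$, then $f$ has no nonzero root in $\mathbb F_q$, so (2) holds. If $c\ne0$, the equation gives $N\ge q+1$. But $f'=cX^2+\beta$ has only one root, so $N\le4$ by Lemma 1. Hence $q=2$, and $f$ is a permutation exactly when $\alpha+\beta=1$. Up to a constant, $X\mapsto X+1$ exchanges the two possibilities. We obtain $X^4+X^3+X$.

Let $q$ be odd. The equation gives $N\ge q$. Since $f'$ has at most three roots, $N\le8$. So $q\le7$.

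- For $q=3$, we have $f(\pm1)=1+\alpha\pm\beta$. Thus $f$ is a permutation exactly when $f=X^4-X^2\pm X$, and $X\mapsto-X$ changes the sign.
- For $q=5$, we have $\sum f(x)=-1$, contrary to (4.1).
- For $q=7$, we have $\sum f(x)^2=-2\alpha$, so $\alpha=0$. Using $X\mapsto-X$, assume $\beta\in\{0,1,2,3\}$. The first three choices give $f(1)=f(-1)$, $f(0)=f(-1)$ and $f(1)=f(3)$, respectively. Finally, $X^4+3X$ takes the distinct values $0,4,1,6,2,3,5$. ∎

## 5. A rational point of multiplicity two

**Proposition 5.** *If $f$ is a permutation with $n_2>0$, then $q\le8$, and either $n_4>0$ or $f$ is equivalent to a non-polynomial entry of the table. All these entries are permutations with $n_2>0$.*

The proof occupies this section. Move a rational point of multiplicity two and its image to $\infty$. The denominator becomes an irreducible quadratic $y=y(X)$. Affine maps over $\mathbb F_q$ act transitively on $\mathbb F_{q^2}\setminus\mathbb F_q$, so we may take $y$ to be any monic irreducible quadratic we like. After scaling and adding a constant,
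$$
f=y+uX+\frac{vX+w}{y},\qquad u,v,w\in\mathbb F_q,\quad (v,w)\ne(0,0).
\tag{5.1}
$$

Taking the logarithmic derivative of $T^q-T=\prod(T-x)$, and then differentiating again, gives
$$
\sum\frac1{x-r}=\frac1{r^q-r},\qquad \sum\frac1{(x-r)^2}=\frac1{(r^q-r)^2}\qquad(r\notin\mathbb F_q).
\tag{5.2}
$$
These are two cases of the formula of Carlitz used in [H1].

### 5.1. Odd $q$

Take $y=X^2-d$ with $d$ a nonsquare. Its roots $\pm r$ satisfy $r^q=-r$. We have
$$\frac{2r}y=\frac1{X-r}-\frac1{X+r},\qquad \frac{4X^2}{y^2}=\frac1{(X-r)^2}+\frac1{(X+r)^2}+\frac2y.$$
So (5.2) gives
$$\sum\frac1y=-\frac1{2d},\qquad \sum\frac{x^2}y=-\frac12,\qquad \sum\frac{x^2}{y^2}=-\frac1{8d}.$$

For $q\ge5$ we get $0=\sum f=-w/(2d)$. Hence
$$w=0,\qquad v\neq0.\tag{5.3}$$
Then $f=y+g$, where $y$ is even and $g=uX+vX/y$ is odd. Odd functions sum to zero, so (4.1) gives
$$0=\sum f^2=\sum y^2+\sum g^2=\sigma_4-uv-\frac{v^2}{8d}\qquad(q\ge5),\tag{5.4}$$
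$$0=\sum f^3=\sum y^3+3\sum yg^2=\sigma_6-\frac{3v^2}2\qquad(q\ge7).\tag{5.5}$$

**The case $q\ge9$.** Here $\sigma_4=\sigma_6=0$. By (5.5) the characteristic is $3$, and then (5.4) gives $v=du$. So $u\neq 0$ and
$$h:=f+d=\frac{X^2(X^2+uX-d)}{X^2-d}.$$
This has a second point of multiplicity two at $0$. Moving that point to infinity gives the permutation
$$\frac{d^2}{h(-d/X)}=X^2-\frac{uX^3}{X^2+uX-d}.$$
Substituting $X+u$ for $X$ turns it into
$$(X+u)^2-\frac{uX^3+u^4}{X^2-(d+u^2)}.$$
The denominator is irreducible, since a permutation has only one rational pole. Up to an additive constant, this function has the form (5.1) with $w=-u^4\ne0$. That contradicts (5.3).

In the three remaining cases we use $X\mapsto-X$, which changes the sign of $(u,v)$.

**The case $q=7$.** Take $y=X^2+1$. Equations (5.4) and (5.5) give $u=v=\pm2$. With the plus sign, $f+3=(X+4)^4/y$, so $n_4>0$.

**The case $q=5$.** Take $y=X^2+2$. Equation (5.4) says $u=v-1/v$, so up to sign $(u,v)$ is $(0,1)$ or $(1,-2)$. Then $f+1$ is
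$$\frac{X^4+X+1}{y}\quad\text{or}\quad\frac{X^4+X^3+1}{y}.$$
Their values at $0,1,2,3,4$ are $3,1,4,0,2$ and $3,1,0,4,2$, so both are permutations.

**The case $q=3$.** Take $y=X^2+1$. Then $f(0)=1+w$ and $f(\pm1)=-(1+w)\pm(u-v)$. So $f$ is a permutation exactly when $w=-1$ and $u\ne v$. Up to sign, $(u,v)$ is $(0,1)$, $(1,-1)$ or $(1,0)$, and $f+1$ is respectively
$$\frac{X^4+X+1}y,\qquad\frac{X^4+X^3+1}y,\qquad\frac{(X+1)^4}y.$$
The first two are in the table, and the last has $n_4>0$.

### 5.2. Even $q$

Take $y=X^2+X+\delta$, with roots $r$ and $r^q=r+1$.

**The case $q=2$.** On $\mathbb F_2$ we have $y=1$, so $f$ is a permutation exactly when $u+v=1$. If $v=0$, then $u=w=1$ and $f=(X^4+X^3+X)/y$. If $v=1$, we may use $X\mapsto X+1$ to make $w=0$. Then $f+1=X^4/y$, so $n_4>0$.

Now let $q\ge4$. Partial fractions and (5.2) give
$$0=\sum f=(vr+w)+\bigl(v(r+1)+w\bigr)=v.$$
Therefore
$$f=y+uX+\frac wy,\qquad f(X+1)=f(X)+u,\tag{5.6}$$
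where $w\ne0$, and $u\ne0$ by injectivity.

A critical point $x\in\mathbb F_q$ satisfies $(1+u)y(x)^2=w$. This allows at most one value of $y(x)$, hence at most two values of $x$. Counting $\infty$ as well, Lemma 1 gives $2\le N\le6$. By Lemma 2, $(\sqrt q-1)^2\le6$, so $q$ is $4$ or $8$.

**The case $q=8$.** Take $y=X^2+X+1$, and let $S$ be the set of roots of $X^3+X+1$. Then $S\cup\{0\}$ represents the cosets of $\mathbb F_2$ in $\mathbb F_8$. By (5.6), $f$ is a permutation exactly when its four values on $S\cup\{0\}$ are distinct modulo $\{0,u\}$. In that case their sum lies in $\{0,u\}$, since the four elements of $\mathbb F_8/\{0,u\}$ sum to zero.

For $x\in S$ we have $y(x)=x^{-2}$. Also $\sum_{x\in S}x=0$ and $\sum_{x\in S}x^{-1}=1$. The sum of the four values is therefore
$$(1+w)+\sum_{x\in S}(x^{-2}+ux+wx^2)=w.$$
So $w=u$, and
$$h:=f+1+u=\frac{X^4+uX^3+X}{X^2+X+1},\qquad h(x)=x^4(1+ux)\quad(x\in S).$$

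If $u=1/x$ with $x\in S$, then $h(x)=h(0)$. If $u=1$, then $h(x)=x^7=1=h(1)$ for $x\in S$. This leaves $u\in S$, as in the table. Conversely, for $u\in S$ the values of $h$ at $0,u,u^2,u^4$ are $0,\ u+1,\ u^2,\ u^2+1$. These are distinct modulo $\{0,u\}$.

**The case $q=4$.** On $\mathbb F_4$ we have $1/y=y+1$, so
$$f(x)=(1+w)x^2+(1+w+u)x+\text{constant}.$$
This is bijective if and only if exactly one of the two displayed coefficients vanishes. As $u,w\ne0$, the solutions are
$$(u,w)=(\omega^2,1),\quad(\omega^2,\omega),\quad(1,1),$$
where $\omega$ ranges over both roots of $X^2+X+1$.

The choice of $\delta$ is immaterial: $X\mapsto X+\omega$ exchanges $y_1=X^2+X+\omega$ and $y_2=X^2+X+\omega^2$, and preserves $(u,w)$. Let $g_1,g_2,g_3$ be the table entries for $q=4$, in order. Moving their respective critical points $1,\omega^2,\omega$ to infinity gives the identities
$$
\begin{aligned}
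\frac1{g_1(1+1/X)+\omega}&=y_2+\omega^2X+\frac1{y_2}+1,\\
\frac1{g_2(\omega^2+1/X)+\omega^2}&=y_1+\omega^2X+\frac\omega{y_1}+\omega^2,\\
\frac\omega{g_3(\omega+1/X)+\omega^2}&=y_1+X+\frac1{y_1}+1.
\end{aligned}
$$
Up to equivalence, the table entries are thus exactly the solutions just found.

Every non-polynomial table entry has now been shown equivalent to a permutation of the form (5.1), so each has $n_2>0$. This proves Proposition 5. ∎

## 6. Proof of the theorem

Let $f$ be a permutation. By Lemma 1, either it has no rational critical point, or $n_4>0$, or $n_2>0$. Propositions 3, 4 and 5 show that (1), (2) or (3) holds.

Conversely, the same propositions show that the functions in (1) and (3) are permutations. Those in (2) are permutations because they are additive with trivial kernel on $\mathbb F_q$.

It remains to determine which functions are exceptional. When $\gcd(\ell,6)=1$, a cubic polynomial over $\mathbb F_q$ acquires no new root in $\mathbb F_{q^\ell}$. Conditions (1) and (2) therefore persist over these fields, so the functions satisfying them are exceptional.

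Every table entry has a rational point of multiplicity two. For the three polynomials, $X=1$ is such a point, and the other entries are covered by Proposition 5. This point persists over every extension field. By Proposition 5, no table entry permutes $\mathbb P^1(\mathbb F_{q^\ell})$ once $q^\ell>8$, so none is exceptional.

Finally, an exceptional function is injective on $\mathbb P^1(\mathbb F_q)$, and hence permutes it. It cannot satisfy (3), so it satisfies (1) or (2). ∎

## References

[D] L. E. Dickson, *The analytic representation of substitutions on a power of a prime number of letters with a discussion of the linear group*, Ann. of Math. 11 (1896–97), 65–120.

[DZ] Z. Ding and M. E. Zieve, *Low-degree permutation rational functions over finite fields*, Acta Arith. 202 (2022), 253–280; arXiv:2010.15657.

[F] X. Fan, *Rational functions over finite fields with Galois closure of genus zero*, arXiv:2609.08857.

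[GTZ] R. M. Guralnick, T. J. Tucker and M. E. Zieve, *Exceptional covers and bijections on rational points*, Int. Math. Res. Not. IMRN (2007), rnm004.

[H1] X.-d. Hou, *A power sum formula by Carlitz and its applications to permutation rational functions of finite fields*, arXiv:2003.02246.

[H2] X.-d. Hou, *Rational functions of degree four that permute the projective line over a finite field*, arXiv:2005.07213.

[S] H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.
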